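# A short proof of the rate region for network functional compression, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feizi and Médard described the rates at which $k$ correlated sources can be separately encoded so that a receiver can compute a function of them. Their description uses entropies of graph colorings. We prove it from scratch for all finite sources and all functions, using one observation about colorings and one binning estimate.

The statement needs one correction. As printed, it optimizes the coloring separately in each inequality, and in that form it is false: we give a counterexample on a $3\times2$ alphabet. We prove that the region is exact when one coloring serves all the inequalities, and that each printed inequality is individually optimal. For independent sources we prove the printed statement unchanged, on every tree.

## 1. Setting

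Numbered references to [1] follow its arXiv version. Logarithms are to base 2.

**Codes.** Let $X=(X_1,\dots,X_k)$ have any distribution on a finite set $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_k$, and put $L=\log|\mathcal X|$. Let $f$ be any function on $\mathcal X$. Write $X^n$ for $n$ independent copies of $X$, and apply $f$ letter by letter.

In a code of length $n$, encoder $i$ maps $X_i^n$ to a message in a finite set $\mathcal M_i$. Its *rate* is $\frac1n\log|\mathcal M_i|$. The receiver guesses $f(X^n)$ from the $k$ messages, and the *error* is the probability that the guess is wrong. This is the one-stage tree network of [1].

The rate region $\mathcal R$ is the closure of the set of rates achievable with vanishing error. Equivalently, $R\in[0,\infty)^k$ lies in $\mathcal R$ if, for every $\delta>0$ and all large $n$, some code of length $n$ has error at most $\delta$ and rates at most $R_i+\delta$.

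Throughout, $S$ is a nonempty subset of $\{1,\dots,k\}$. We write $X_S=(X_i)_{i\in S}$ and $R(S)=\sum_{i\in S}R_i$.

**Colorings** [1, Definitions 6, 15 and 21–24]. Let $A\subseteq\mathcal X_1^n\times\dots\times\mathcal X_k^n$ consist of points of positive probability. Two points of $A$ are *neighbors* if they differ in exactly one of their $k$ components. The *characteristic graph* $G_i^A$ has vertex set $\mathcal X_i^n$. It joins $x_i$ to $x_i'$ whenever $x,x'\in A$ are neighbors that differ in component $i$ and have $f(x)\ne f(x')$.

Let $c=(c_1,\dots,c_k)$, where $c_i$ assigns a color to each element of $\mathcal X_i^n$. A *class* is the set of points of $A$ with a given tuple of colors. The *coloring connectivity condition* (C.C.C.) says that each class either is connected under the neighbor relation, or has the same value of $f$ on all its connected parts.

Let $\mathcal C(n,\varepsilon)$ be the set of $c$ such that, for some $A$ of probability at least $1-\varepsilon$, each $c_i$ properly colors $G_i^A$ and C.C.C. holds. With $C_i=c_i(X_i^n)$, put

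$$
h_c(S)=\frac1nH(C_S\mid C_{S^c}),\qquad
h(S)=\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \min_{c\in\mathcal C(n,\varepsilon)}h_c(S).
$$

The minimum can only increase as $\varepsilon$ decreases. The numbers $h(S)$ are the joint and conditional graph entropies of [1, Definitions 30 and 31].

We have made two conventions explicit.

- We let $\varepsilon\to0$. With $\varepsilon$ fixed, merging an $\varepsilon$-fraction of all strings into one color would give a fair bit a rate of at most $1-\varepsilon$.
- We allow any set $A$, as in [1, Definition 15], and not only the typical set. The converse in [1, Lemma 37] requires this.

The counterexample below depends on neither convention.

## 2. Results and prior work

The main theorem of Feizi and Médard [1, Theorem 33] asserts that $\mathcal R$ equals

$$
\mathcal P=\{R:\ R(S)\ge h(S)\text{ for all }S\}.
$$

This equality is false, so it cannot be proved as printed. The argument in [1] uses a single coloring for all $S$, and only its last step replaces $h_c(S)$ by $h(S)$. Part (a) below is the statement before that step, with no added hypothesis. Part (b) is what remains true after it.

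**Theorem 1.** *For every $k$, every source distribution and every $f$, the following hold.*

*(a) A rate vector $R$ lies in $\mathcal R$ if and only if, for every $\varepsilon>0$ and all large $n$, some $c\in\mathcal C(n,\varepsilon)$ satisfies*

$$
R(S)\ge h_c(S)-\varepsilon\quad\text{for all }S.
$$

*Every such $R$ is approached by coloring followed by Slepian–Wolf binning.*

*(b) For each $S$, the least total rate of the encoders in $S$ is $h(S)$. In particular, $\mathcal R\subseteq\mathcal P$.*

In (b), the *least total rate* is the least $r$ such that, for every $\delta>0$ and all large $n$, some code of length $n$ has error at most $\delta$ and rates whose sum over $S$ is at most $r+\delta$. The division of this sum among the encoders may depend on $n$.

**Theorem 2.** *There are two sources and a function for which $\mathcal R\ne\mathcal P$.*

The correction is thus one exchange of a minimum and a maximum. Membership in $\mathcal R$ is decided by the limiting value of $\min_c\max_S\,[h_c(S)-R(S)]$. Membership in $\mathcal P$ is decided by that of $\max_S\min_c\,[h_c(S)-R(S)]$.

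Theorem 3, in Section 5, covers the companion result of [1]: for independent sources, the printed bounds give the exact region on every tree.

**Prior work.** Slepian and Wolf [2] solved the case where $f$ is the identity. Wyner [3] and Ahlswede and Körner [4] solved the two-source case $f=X_1$. Orlitsky and Roche [5] treated arbitrary $f$ with one encoder and side information.

Doshi, Shah, Médard and Effros [6] showed that colorings followed by Slepian–Wolf coding give the whole two-source region under a "zigzag" condition on the source. Feizi and Médard introduced C.C.C. to remove that condition. Theirs is the only argument I know for the general coloring theorem. Later work quotes the printed inequalities (for example [7]), and I know of no earlier note that they fail to describe the region.

For independent sources, and more generally under a Markov condition, Sefidgaran and Tchamkerten [8] determined the region on all rooted trees. They use the Orlitsky–Roche theorem and Berger–Tung-type coding.

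**What is new.**

1. *A shorter, self-contained proof.* The argument in [1] uses five lemmas on colorings (27, 28, 34, 36 and 37), joint typicality, and the Slepian–Wolf theorem as a black box. Lemma A condenses the five lemmas into one equivalence. Lemma B does all the coding, by a union bound and Chebyshev's inequality. No coding theorem is quoted. The direct part of the Slepian–Wolf theorem is instead the special case of Lemma B in which $f$ and $c$ are identities.

2. *A missing estimate.* The Slepian–Wolf theorem compresses $m$ independent colored blocks as $m\to\infty$, with the coloring fixed. But a coloring with error $\varepsilon$ fails on some block with probability $1-(1-\varepsilon)^m$, which tends to 1. So $m$ must be chosen before the coloring and its length, a point that [1] does not address. Lemma B gives such an $m$.

3. *The counterexample, and a direct proof for independent sources.* The latter avoids the Orlitsky–Roche theorem and Berger–Tung coding.

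**Borrowed ideas.** The content of Lemma A is due to [1]. Random binning is due to Cover [9]. Decoding by thresholds on conditional probabilities comes from the information-spectrum method [10, 11]. The counterexample is an instance of the problem in [3, 4], and could also be checked with their theorem. The sections $f(x_S,\cdot)$ used in Section 5 are a standard device (see [12, 13]).

## 3. Proof of Theorem 1

**Lemma A.** *We have $c\in\mathcal C(n,\varepsilon)$ if and only if some function $g$ satisfies $\Pr[g(C_1,\dots,C_k)\ne f(X^n)]\le\varepsilon$.*

*Proof.* Let $c\in\mathcal C(n,\varepsilon)$, with its set $A$. Neighbors in one class have the same value of $f$, since otherwise some $G_i^A$ would have a monochromatic edge. So $f$ is constant on each connected part of a class, and by C.C.C. on the whole class. Let $g$ return that constant.

Conversely, given $g$, let $A$ be the set of points of positive probability where $g$ is correct. Then $f$ is constant on each class. This gives C.C.C. and rules out monochromatic edges. ∎

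**Lemma B.** *Let $0<\delta<1$, and fix a positive integer $m$ with*

$$
2^k\left(2^{-m\delta}+\frac{(L+2)^2}{m\delta^2}\right)\le\delta .
$$

*Let $N\ge m(L+1)/\delta$ and $n=\lfloor N/m\rfloor$. Suppose that $c\in\mathcal C(n,\varepsilon)$ and $R(S)\ge h_c(S)$ for all $S$. Then some code of length $N$ has rates at most $R_i+3\delta$ and error at most $m\varepsilon+\delta$.*

*Proof.* Cut the first $mn$ letters into $m$ blocks of length $n$. Let $U_i$ be the list of the $m$ colors of source $i$, and let $U=(U_1,\dots,U_k)$. Call a value $u$ of positive probability *likely* if

$$
q_S(u):=\Pr[U_S=u_S\mid U_{S^c}=u_{S^c}]\ \ge\ 2^{-mn(R(S)+\delta)}\quad\text{for all }S.
$$

Give each possible value of each $U_i$ an independent uniform label of $\lceil mn(R_i+2\delta)\rceil$ bits. Encoder $i$ sends the label of $U_i$, together with its fewer than $m$ leftover letters. Its rate is at most $R_i+2\delta+(1+mL)/N\le R_i+3\delta$.

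The receiver looks for a likely $u$ with the received labels and applies the function $g$ of Lemma A to each block of $u$. It evaluates $f$ directly on the leftover letters. It succeeds unless one of three events occurs.

*(i) The function $g$ is wrong on some block.* This has probability at most $m\varepsilon$.

*(ii) Some likely $u\neq U$ has the same labels as $U$.* Fix the value of $U$ and the set $S=\{i:u_i\ne U_i\}$. Conditional probabilities given $U_{S^c}$ sum to 1, so there are at most $2^{mn(R(S)+\delta)}$ likely $u$ with this $S$. Each has the same labels as $U$ with probability at most $2^{-mn(R(S)+2\delta)}$. Summing over $S$ bounds the probability by $2^k2^{-m\delta}$.

*(iii) $U$ is not likely.* Fix $S$. In a single block, let $Q$ be the conditional probability of the observed $C_S$ given the observed $C_{S^c}$. Then $-\log q_S(U)$ is a sum of $m$ independent copies of $J=-\log Q$, and $\mathbb EJ=nh_c(S)\le nR(S)$.

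Since $C_S$ takes at most $2^{nL}$ values, $\mathbb E[1/Q]\le2^{nL}$. So $V=2^{-nL}/Q$ has mean at most 1. Using $\log v\le2\sqrt v$, we get

$$
0\le J=nL+\log V\le nL+2\sqrt V,
\qquad\text{hence}\qquad
\sqrt{\mathbb EJ^2}\le nL+2\le n(L+2).
$$

By Chebyshev's inequality, the sum exceeds $mn(R(S)+\delta)$ with probability at most

$$
\frac{m\,n^2(L+2)^2}{(mn\delta)^2}=\frac{(L+2)^2}{m\delta^2}.
$$

There are fewer than $2^k$ sets $S$.

By the choice of $m$, the error averaged over the labels is at most $m\varepsilon+\delta$. Some fixed choice of labels does at least as well. ∎

**Proof of Theorem 1.**

*Converse, for both parts.* By Lemma A, the encoders of a code with error at most $\varepsilon$ form a tuple $c\in\mathcal C(n,\varepsilon)$. It satisfies

$$
h_c(S)\le\frac1nH(C_S)\le\sum_{i\in S}\frac1n\log|\mathcal M_i|\quad\text{for all }S.
$$

This gives "only if" in (a). It also shows that the least total rate in (b) is at least $h(S)$.

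*Achievability in (a).* Given $\delta\in(0,1)$, take $m$ as in Lemma B and put $\varepsilon=\delta/m$. For all large $N$, the hypothesis lets us apply Lemma B to the vector $(R_i+\varepsilon)_i$. The resulting code has rates at most $R_i+4\delta$ and error at most $2\delta$. Hence $R\in\mathcal R$.

*Achievability in (b).* Take the same $m$ and $\varepsilon$. For all large $n$, some $c\in\mathcal C(n,\varepsilon)$ has $h_c(S)\le h(S)+\delta$. Number the sources so that those in $S$ come last, and set

$$
R_i=\frac1nH(C_i\mid C_1,\dots,C_{i-1}).
$$

The chain rule gives $R(S)=h_c(S)$. Since conditioning reduces entropy, it also gives $R(S')\ge h_c(S')$ for every $S'$. For all large $N$, Lemma B now yields a code with error at most $2\delta$ whose total rate over $S$ is at most $h(S)+(3k+1)\delta$. ∎

## 4. Proof of Theorem 2

Let $X_2$ be a fair bit. According to an independent fair coin, let $X_1$ be either $X_2$ or an erasure symbol. Take $f(x_1,x_2)=x_1$. Then $H(X_1)=3/2$ and $H(X_1\mid X_2)=1$.

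**The point $(1,\tfrac12)$ lies in $\mathcal P$.** Let $c_1$ be the identity, and let $c_2$ be either the identity or a constant. In both cases the colors determine $f$ with no error. Both pairs also properly color the full power graphs of [1], since the graph of $X_2$ has no edges.

The first pair gives $h(\{1\})\le1$. The second gives $h(\{2\})=0$ and $h(\{1,2\})\le3/2$. So $(1,\frac12)$ satisfies all three inequalities.

**It does not lie in $\mathcal R$.** Consider a code of length $n$ with messages $M_1,M_2$ and error at most $\delta$. Write $B=X_2^n$. For each fixed set $T$ of positions, $B_T$ and $B_{T^c}$ are independent, so

$$
I(M_2;B_T)+I(M_2;B_{T^c})\le I(M_2;B)\le H(M_2).
$$

The string $X_1^n$ consists of a uniformly random set of positions, independent of $(B,M_2)$, together with the bits of $B$ in those positions. Averaging over $T$ therefore gives

$$
I(M_2;X_1^n)=2^{-n}\sum_TI(M_2;B_T)\le\tfrac12H(M_2).
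$$

By the chain rule and Fano's inequality,

$$
\begin{aligned}
\tfrac32n=H(X_1^n)&\le I(M_2;X_1^n)+H(M_1)+H(X_1^n\mid M_1,M_2)\\
&\le\tfrac12H(M_2)+H(M_1)+1+\delta n\log3 .
\end{aligned}
$$

So every $R\in\mathcal R$ satisfies $R_1+\frac12R_2\ge\frac32$. At $(1,\frac12)$ the left side is $\frac54$. ∎

## 5. General trees

Now place the sources at the leaves of a rooted tree, with the receiver at the root. Each node sends toward the root a function of what it observes or receives. For an edge $e$, let $S_e$ be the set of sources whose paths to the root use $e$.

As in [1], we may take all leaves to have the same depth. The edges at a given depth form a *stage*. Their messages form a one-stage code in which each group $X_{S_e}$ acts as a single source. So Theorem 1(b) gives the lower bound of [1, Theorem 41] for arbitrary sources: the rates in each stage lie in the region $\mathcal P$ of the grouped sources.

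Suppose now that the sources are independent, and delete all letters of probability zero. Define the *section*

$$
W_S=f(X_S,\,\cdot\,).
$$

This is a random function of the remaining arguments $x_{S^c}$, and it takes finitely many values.

**Theorem 3** (cf. [1, 8]). *For independent sources, the rate region of the tree is*

$$
\{R:\ R_e\ge H(W_{S_e})\text{ for every edge }e\}.
$$

*Moreover, $h(S)=\sum_{i\in S}H(W_{\{i\}})$. Hence $\mathcal R=\mathcal P$ for one stage, and the stagewise lower bound is the exact region for every tree.*

*Proof. Achievability.* If $S$ is the disjoint union of $S_1,\dots,S_r$, then $W_{S_1},\dots,W_{S_r}$ determine $W_S$. Indeed, replacing one $x_{S_j}$ by a value with the same section never changes $f$, and we can make these replacements one at a time.

So each node can compute its own sequence of sections from the sequences it receives. It sends this i.i.d. sequence along its edge $e$ at a rate arbitrarily close to $H(W_{S_e})$, with arbitrarily small error. This uses Lemma B with one source and with $f$ and $c$ the identity. The root obtains the sequence of sections $W_{\{1,\dots,k\}}=f(X)$. A union bound over the edges controls the error.

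*Converse.* Fix $S$, and write $W=W_S$, $Y=X_{S^c}$ and $\mu=\min_y\Pr[Y=y]>0$. Let $M$ be a function of $X_S^n$, and suppose a decoder computes $f(X^n)$ from $(M,Y^n)$ with error at most $\varepsilon$.

Let $W_t$ be the section at time $t$. To guess $W_t(y)$, run the decoder with the $t$-th letter of $Y^n$ replaced by $y$, and read its $t$-th output. By independence, this replacement has the same effect on the joint distribution as conditioning on $Y_t=y$. So the whole function $W_t$ is guessed from $(M,Y^n)$ with error at most

$$
\sum_y\Pr[\text{the decoder errs}\mid Y_t=y]\le\varepsilon/\mu .
$$

Independence and Fano's inequality give $H(W_t\mid M)=H(W_t\mid M,Y^n)\le\eta(\varepsilon)$. Here $\eta$ does not depend on $n$ or $t$, and $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. Therefore

$$
H(M)\ge I(M;W^n)\ge nH(W)-\sum_{t=1}^nH(W_t\mid M)\ge n\bigl(H(W)-\eta(\varepsilon)\bigr).\tag{1}
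$$

Taking $S=S_e$ and $M$ to be the message on $e$ proves the converse.

*The value of $h(S)$.* For $c\in\mathcal C(n,\varepsilon)$ the colors $C_i$ are independent, so $h_c(S)=\frac1n\sum_{i\in S}H(C_i)$. By Lemma A, inequality (1) applies to each $M=C_i$. Hence $h(S)\ge\sum_{i\in S}H(W_{\{i\}})$. The colors $C_i=W_{\{i\}}^n$ determine $f(X^n)$ with no error, and they give equality.

Applied to the grouped sources of a stage, this formula shows that the bounds for that stage reduce to $R_e\ge H(W_{S_e})$ for each of its edges. ∎
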